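\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{enumroman}{\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]}{\end{enumerate}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\W}{W^{s,p}_0}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{{\rm d}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal modulus of continuity in rough domains]{The optimal modulus of continuity for the fractional $p$-Laplacian with unbounded reactions in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

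\begin{document}

\begin{abstract}
We study the Dirichlet problem for the $s$-fractional $p$-Laplacian in a bounded open set $\Omega\subset\R^N$, with a reaction in $L^q(\Omega)$, $q>N/ps$. For $q>1$ we determine, up to constants, the best global modulus of continuity of the solutions in terms of local torsion functions. This is done in all Lipschitz domains for every $p>1$, and under the capacity density condition alone for $p\ge2$. In an arbitrary $\Omega$ we identify the threshold for H\"older continuity with the endpoint exponent $p'(s-N/pq)$. As a consequence, a conjecture of Iannizzotto and Mosconi is true for $q<N/s$, even in $C^1$ or convex domains, and false for $q=N/s$ in every domain. For $q=N/s$ and smooth $\Omega$ the exact modulus is $r^s|\log r|^{(N-s)/(N(p-1))}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
This paper deals with continuity up to the boundary for the problem
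\beq\label{dir}
\begin{cases}
\fpl u=f&\text{in $\Omega$}\\
u=0&\text{in $\R^N\setminus\Omega$.}
\end{cases}
\eeq
Here $\Omega\subset\R^N$, $N\ge2$, is a nonempty bounded open set, with no smoothness unless stated, $0<s<1$, $p>1$, and formally
\[\fpl u(x)=2\,{\rm P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+ps}}\,dy.\]
Throughout, $f\in L^q(\Omega)$ with $1\le q<\infty$ and $q>N/ps$. Then \eqref{dir} has a unique weak solution $u_f$. It is continuous in $\Omega$, and we give it the value $0$ at all other points. We want to compute the best modulus of continuity
\[\omega_q(r)=\sup\big\{|u_f(x)-u_f(y)|:\ \|f\|_{L^q(\Omega)}\le1,\ x,y\in\R^N,\ |x-y|\le r\big\},\]
and to decide when it is of H\"older type with the exponent suggested by scaling,
\[\alpha_q=p'\Big(s-\frac N{pq}\Big)=\frac{ps-N/q}{p-1}.\]

\subsection{Background and motivations}

In the interior, $u_f$ is $C^\alpha$ for all $\alpha<\min\{1,\alpha_q\}$ by \cite{BLS,GL}; see \cite{DN} for the endpoint when $p\ge2$. If $\partial\Omega$ is $C^{1,1}$ and $f$ is bounded, the optimal global regularity is $C^s$ (see \cite{ROS} for $p=2$ and \cite{IMS,IMS1,IM0} in general). The closest work to ours is that of Iannizzotto and Mosconi. In $C^{1,1}$ domains they prove \cite[Theorem 1.1]{IM} that $u_f\in C^\alpha(\overline\Omega)$ whenever $\alpha\le s$ and $\alpha<\alpha_q$, and they conjecture that
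\beq\label{conj}
f\in L^q(\Omega)\quad\Longrightarrow\quad u_f\in C^{\min\{s,\alpha_q\}}(\overline\Omega).
\eeq
Their theorem leaves \eqref{conj} open when $\alpha_q\le s$, that is, for $q\le N/s$.

Less is known in rough domains. For the homogeneous equation, a boundary H\"older estimate with a small exponent holds under a measure density condition \cite{KKP}, and Kim, Lee and Weidner \cite{KLW} show that it characterizes the capacity density condition. Hara \cite{H} obtains H\"older solvability under the latter condition for the fractional Laplacian with Morrey data. Biswas and Quaas \cite{BQ} treat Lipschitz domains and $f\in C(\overline\Omega)$, reaching all exponents below that of an exterior cone. Nystr\"om \cite{Ny} proves boundary Harnack inequalities in Reifenberg flat domains. These results do not give the optimal modulus for $L^q$ reactions.

\subsection{Main results}

Let $\dd(x)={\rm dist}(x,\Omega^c)$ and $D_R(x_0)=\Omega\cap B_R(x_0)$. The \emph{local torsion function} $w_{x_0,R}$ is the solution of
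\[\fpl w=1\ \text{ in $D_R(x_0)$},\qquad w=0\ \text{ in $\R^N\setminus D_R(x_0)$}.\]
The \emph{boundary exponent} $\beta_\Omega$ is the supremum of all $\beta\ge0$ for which there is $C$ such that
\beq\label{dec}
w_{\bar x,R}(x)\le CR^{p's}\Big(\frac{|x-\bar x|}R\Big)^\beta\qquad\text{for all $\bar x\in\partial\Omega$, $x\in\Omega$, $0<R\le{\rm diam}(\Omega)$.}
\eeq
We call $\Omega$ \emph{exterior flat} if for every $\eps>0$ there is $R_\eps>0$ with the following property: for all $\bar x\in\partial\Omega$ and $R<R_\eps$, there is a unit vector $e$ such that $(x-\bar x)\cdot e>-\eps R$ in $D_R(\bar x)$. Examples are $C^1$ domains, convex domains, and sets with a uniform exterior ball condition. By Proposition \ref{geo}, we always have $\beta_\Omega\le s$, with equality for exterior flat sets. Also, $\beta_\Omega>0$ under the uniform capacity density condition, in particular for Lipschitz domains.

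For $q>1$ and $x\in\Omega$ set
\[\Psi_q(x)=\bigg[\int_0^\infty\Big(\frac{w_{x,R}(x)^{p-1}}{R^{N/q}}\Big)^{q'}\frac{dR}R\bigg]^{\frac1{q'(p-1)}}.\]
This quantity only involves the constant reaction $1$, and yet it solves the extremal problem in $L^q$:

\begin{theorem}\label{mod}
{\rm (Optimal modulus)} Let $q>1$. Assume that $\Omega$ is Lipschitz and $p>1$, or that $\beta_\Omega>0$ and $p\ge2$. Then, for all $x\in\Omega$ and $r>0$,
\[\sup_{\|f\|_{L^q(\Omega)}\le1}|u_f(x)|\asymp\Psi_q(x),\qquad\omega_q(r)\asymp\sup_{y\in\Omega,\ \dd(y)\le r}\Psi_q(y),\]
with constants depending on $N,p,s,q$, and $\Omega$.
\end{theorem}

\noindent
The next result makes no assumption on the domain.

\begin{theorem}\label{hol}
{\rm (Endpoint regularity)} Let $\Omega$ be any bounded open set and $p>1$.
\begin{enumroman}
\item If $0<\alpha\le\alpha_q$ and $\alpha<\beta_\Omega$, then there is $C$ depending on $N,p,s,q,\Omega,\alpha$ such that
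\[\|u_f\|_{C^\alpha(\overline\Omega)}\le C\|f\|_{L^q(\Omega)}^{\frac1{p-1}}.\]
\item If $u_f$ is $\alpha_q$-H\"older continuous in $\overline\Omega$ for all $f\in L^q(\Omega)$, then $\alpha_q\le\beta_\Omega$. This inequality is strict if $q>\max\{1,1/(p-1)\}$, and also if $q>1$ and $\Omega$ is Lipschitz.
\end{enumroman}
\end{theorem}

\noindent
So, for $q>1$, the endpoint exponent is attained \emph{if and only if} $\alpha_q<\beta_\Omega$, in every bounded open set when $p\ge2$ and in every Lipschitz domain when $p<2$. In particular, we obtain a complete answer to \eqref{conj}:

\begin{corollary}\label{cor}
{\rm (The conjecture)} The following hold, the estimates being meant for small $r$.
\begin{enumroman}
\item If $\Omega$ is exterior flat and $q<N/s$, then $\omega_q(r)\asymp r^{\alpha_q}$.
\item If $\Omega$ satisfies a uniform exterior ball condition, then
\[\omega_{N/s}(r)\asymp r^s\Big(\log\frac1r\Big)^{\frac{N-s}{N(p-1)}},\qquad\omega_q(r)\asymp r^s\quad\text{for $q>N/s$.}\]
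\item In every bounded open set there is $f\in L^{N/s}(\Omega)$ with $u_f\notin C^s(\overline\Omega)$.
\end{enumroman}
\end{corollary}

\noindent
We do not know whether Theorem \ref{mod} holds for $p<2$ under the sole assumption $\beta_\Omega>0$. Accordingly, for $q>1$ Theorem \ref{hol} leaves one case undecided: $\alpha_q=\beta_\Omega$ with $q\le1/(p-1)$ in a non-Lipschitz set. The regularity of $u_f/\dd^s$ is not discussed here.

\subsection{Sketch of proof}

Near a boundary point we compare $u_f$, on balls of radii $r_k=\theta^kr_0$, with multiples $A_kU$ of one reference solution $U$. Raising $A_k$ scale by scale is in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}, and the use of tails to produce strict supersolutions comes from \cite{IMS,IMS1}. Losing a constant factor at each scale would destroy the exponent. We must therefore show that $A_k^{p-1}-A_{k-1}^{p-1}$ can be taken \emph{linear} in the size of $f$ at scale $r_k$.

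In smooth domains one may use explicit barriers built on $\dd^s$. Our substitute, and the main tool of the paper, is a localized comparison principle with a linear smallness condition (Lemma \ref{lcp}). For $p\ge2$ it needs no regularity of the domain or of the solutions, because on interactions of short range the error due to a Lipschitz cut-off is absorbed by a Hardy inequality coming from the equation. For $p<2$ the linearized kernel is singular where $U(x)=U(y)$, so we need $U$ to grow at a definite rate. We construct such a $U$ in Lipschitz domains by dilations and a further use of the same principle.

\subsection{Structure of the paper and notations}

Section \ref{sec2} collects preliminary estimates. Section \ref{sec3} contains the localized comparison principle and the reference functions. In Section \ref{sec4} we bound solutions from both sides, and in Section \ref{sec5} we prove the main results.

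The \emph{data} are $N,p,s,q,\Omega$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and the letters $c,C$ involve positive constants depending on the data and on fixed exponents. We normalize ${\rm diam}(\Omega)=1$, extend $f$ by zero, and omit the center in $B_r$, $D_r$, $w_r$ when it is the origin. We set
\[\nu=N+ps,\quad d\mu=\frac{dx\,dy}{|x-y|^\nu},\quad\delta u=u(x)-u(y),\quad J(t)=|t|^{p-2}t.\]
To \emph{rescale by $(r,H)$} means to replace $u$ by $(r^{ps}H)^{-1/(p-1)}u(r\,\cdot)$ and $\Omega$ by $\Omega/r$; this divides reactions by $H$. The constants in Lemmas \ref{tai}, \ref{sta}, \ref{lcp}, and \ref{fac} do not depend on the size of $\Omega$, so these lemmas may be used after rescaling.

\section{Preliminaries}\label{sec2}

\noindent
For $D$ open and bounded, $\W(D)$ is the closure of $C_c^\infty(D)$ in $W^{s,p}(\R^N)$. We use freely that $\W(D\cap D')=\W(D)\cap\W(D')$, and that $\varphi\in W^{s,p}(\R^N)$ lies in $\W(D)$ if $|\varphi|\le\psi\in\W(D)$. For $B$ open and bounded, $\V(B)$ is the class of $u:\R^N\to\R$ such that
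\[u\in W^{s,p}(B)\cap L^\infty(B),\qquad\int_{\R^N}\frac{|u|^{p-1}}{(1+|y|)^{\nu}}\,dy<\infty.\]
We write $u\in\V_0(B)$ if in addition $u\ge0$ in $\R^N$ and $\eta u\in\W(\Omega)$ for all $\eta\in C_c^\infty(B)$. Equations and inequalities are meant weakly, with
\[\langle\fpl u,\varphi\rangle=\iint J(\delta u)\,\delta\varphi\,d\mu.\]
The \emph{comparison principle} says that $u\le v$ if $\fpl u\le\fpl v$ in $D$ and $(u-v)_+\in\W(D)$. Thus $|u_f|\le u_{|f|}$, and for $f\ge0$ the solution increases with $f$ and with $\Omega$.

Set $\Delta_\xi(a,b)=J(a-\xi)-J(b-\xi)$. The \emph{superposition principle} \cite[Proposition 2.6]{IMS1} says that, if $u,\tilde u\in\V(B)$ agree in $B$, then in any open $D\Subset B$
\beq\label{spp}
\fpl\tilde u(x)=\fpl u(x)+2\int_{B^c}\frac{\Delta_{u(x)}(u(y),\tilde u(y))}{|x-y|^\nu}\,dy.
\eeq
Let $\Gamma\equiv1$ if $p\ge2$. If $p<2$, let $\Gamma(a/\xi)=|\log(a/\xi)|^{p-2}$, read as $0$ when $a\xi=0$. From
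\beq\label{e0}
|J(a)-J(b)|\asymp|a-b|\,(|a|+|b|)^{p-2}
\eeq
one gets, for $a\ge b\ge0$, $\xi\ge0$, $\eps>0$, and $0\le\vartheta\le1$,
\begin{align}
\label{e1}&\Delta_\xi(a,b)\asymp a^{p-1}-b^{p-1}\quad\text{if $a\ge2\xi$},\\
\label{e2}&\Delta_\xi(a,0)\le\eps\xi^{p-1}+C_\eps a^{p-1},\\
\label{e3}&\Delta_\xi(a,\vartheta a)\lesssim(1-\vartheta^{p-1})\big(a^{p-1}+\xi^{p-1}\Gamma(a/\xi)\big),\\
\label{e4}&\Delta_\xi(a,b)\lesssim\min\big\{(a-b)^{p-1},\ (a^{p-1}-b^{p-1})(1+\Gamma(b/\xi))\big\}\quad\text{if $p<2$.}
\end{align}
For \eqref{e3}, distinguish whether or not $\xi/2\le a\le2\xi$. For \eqref{e4}, distinguish whether or not $b\le a/2$, and use $|1-t|\gtrsim\min\{1,|\log t|\}$.

\subsection{Regularity theory}

We rely on the following known facts.

\begin{theorem}\label{kno}
{\rm (Known estimates)}
\begin{enumroman}
\item If $U\in\V_0(B_t(x_0))$ and $\fpl U\le\kappa$ in $D_t(x_0)$ for a constant $\kappa\ge0$, then
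\[\sup_{B_{t/2}(x_0)}U^{p-1}\le C(N,p,s)\,t^{ps}\Big[\kappa+\int_{\R^N}\frac{U^{p-1}\,dy}{(t+|y-x_0|)^\nu}\Big].\]
\item If $h\in\V(B_1)$, $\fpl h=0$ in $B_1$, and $0<\gamma<\min\{1,p's\}$, then for $0<\theta<1$
\[\osc_{B_\theta}h\lesssim\theta^\gamma\Big[\sup_{B_1}|h|^{p-1}+\int_{B_1^c}\frac{|h|^{p-1}}{|y|^\nu}\,dy\Big]^{\frac1{p-1}}.\]
\item The torsion function of a ball or of an annulus is comparable to the $s$-th power of the distance from its complement.
\item Let $\Omega$ satisfy the uniform capacity density condition and $0\in\partial\Omega$. Let $R\le1$, $\fpl h=0$ in $D_R$, and $h-\chi_{B_{2R}^c}\in\W(D_R)$. Then $h(x)\lesssim(|x|/R)^{\beta}$, with $\beta>0$ depending on the data.
\item $\fpl(x_N)_+^{s/2}=c\,x_N^{-s(p+1)/2}$ in $\{x_N>0\}$, with $c>0$.
\end{enumroman}
\end{theorem}

\noindent
For $\kappa=0$, (i) is local boundedness \cite[Theorem 1.1]{DCKP}, \cite[Theorem 3.5]{KLL}, \cite[Section 3.2]{KLW}, with the integrability exponent lowered to $p-1$ by the usual interpolation. The case $\kappa>0$ reduces to this one by \eqref{spp}: add $(C\kappa L^{ps})^{1/(p-1)}$ to $U$ on $B_{2L}(x_0)\setminus B_L(x_0)$, with $L$ large. For (ii) see \cite[Theorem 1.4]{BLS} and \cite[Theorem 1.2]{GL}, for (iii) see \cite{IMS,DQ}, and for (iv) see \cite[Theorem 1.1]{KLW}. Item (v) follows from \cite[Section 4]{BBZ} by integrating out the tangential variables.

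\subsection{Tails}

Given $U\ge0$ and a constant $\kappa\ge0$, we set
\[T(r)=\kappa+\int_{B_r^c}\frac{U^{p-1}}{|y|^\nu}\,dy,\qquad S(r)=r^{ps}T(r).\]
In the next lemma the origin may be any point.

\begin{lemma}\label{tai}
Let $U\in\V_0(B_{4r})$.
\begin{enumroman}
\item If $\fpl U\gtrsim\kappa$ in $D_r$, then $T(2r)\,w_r^{p-1}\lesssim U^{p-1}$.
\item If $\fpl U\le\kappa$ in $D_{4r}$, then $U^{p-1}\lesssim S(r)$ in $B_{2r}$. Hence $T(r/2)\lesssim T(r)$.
\end{enumroman}
\end{lemma}
\begin{proof}
Let $r=1$. By \eqref{spp}, \eqref{e1}, and $w_1\lesssim1$, for $t\ge0$ we have in $D_1$
\[\fpl\big(tw_1+U\chi_{B_2^c}\big)\le Ct^{p-1}-c\int_{B_2^c}\frac{U^{p-1}}{|y|^{\nu}}\,dy.\]
This is at most $\fpl U$ when $t^{p-1}$ is a small multiple of $T(2)$. Comparison gives (i).

For (ii), let $K=\sup_{B_2}U^{p-1}$ and $\ell=\sup_{B_3\setminus B_2}U$. Theorem \ref{kno} (i), on balls of radius $t<1/2$ centered in $B_3\setminus B_2$, gives $\ell^{p-1}\le Ct^{ps}K+C_tT(1)$. By \eqref{spp} and \eqref{e2}, $\fpl(U\chi_{B_3})\le\eps K+C_\eps T(1)$ in $D_2$. Compare $U\chi_{B_3}$ with $\ell$ plus a multiple of the torsion function of $B_2$. We get
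\[K\le C(t^{ps}+\eps)K+C_{t,\eps}T(1),\]
and it remains to take $t$ and $\eps$ small.
\end{proof}

\subsection{Stability}

The next lemma is proved by Stampacchia's level set method.

\begin{lemma}\label{sta}
Let $u\in\V(B_2)$ and $h-u\in\W(D_1)$. Assume $|\fpl u-\fpl h|\le f$ in $D_1$, with $f\in L^q(D_1)$.
\begin{enumroman}
\item For all $\eps>0$, and also for $\eps=0$ if $p\ge2$,
\[\|u-h\|_\infty\le\eps\osc_{B_2}u+C_\eps\|f\|_{L^q(D_1)}^{\frac1{p-1}}.\]
\item Let $p<2$, and $|B_t(\bar x)\setminus\Omega|\ge c_0t^N$ for all $\bar x\in\partial\Omega$, $t>0$. If $u=u_f$ with $f\ge0$ in $\Omega$, and $\fpl h=0$ in $D_1$, then $u^{p-1}-h^{p-1}\le C(N,p,s,q,c_0)\|f\|_{L^q(D_1)}$.
\end{enumroman}
\end{lemma}
\begin{proof}
(i) Fix $M>\eps\osc_{B_2}u$, and let $v_j=h+(1-2^{-j})M$, $E_j=\{u>v_j\}\subseteq D_1$. Test $\fpl u-\fpl v_j\le f$ with $\min\{n(u-v_j)_+,1\}$. The integrand on the left is nonnegative, so letting $n\to\infty$ gives
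\beq\label{sta1}
\iint_{E_{j+1}\times E_j^c}\big[J(\delta u)-J(\delta v_j)\big]\,d\mu\le\|f\|_{L^q(D_1)}|E_j|^{1-\frac1q}.
\eeq
For $x\in E_{j+1}$ and $y\in B_2\setminus E_j$ we have $\delta u-\delta v_j\ge2^{-j-1}M$. By \eqref{e0} the bracket is then at least $c_\eps2^{-jp}M^{p-1}$. Such points $y$ fill a set of measure at least $|E_j|$ within distance $C|E_j|^{1/N}$ from $x$. Therefore
\beq\label{sta2}
|E_{j+1}|\le C_\eps2^{jp}M^{1-p}\|f\|_{L^q(D_1)}|E_j|^{1+\frac{ps}N-\frac1q}.
\eeq
Since $q>N/ps$, we get $|E_j|\to0$ as soon as $M^{p-1}\ge C'_\eps\|f\|_{L^q(D_1)}$. So $u-h\le M$. The same argument applies to $-u$, $-h$.

(ii) Note that $0\le h\le u$. For $\sigma>0$ we now take
\[v_j=\Phi_j(h),\qquad\Phi_j(t)=\big((t+\sigma)^{p-1}+(1-2^{-j})M^{p-1}\big)^{\frac1{p-1}}.\]
The function $\Phi_j$ is smooth, increasing, and concave on $[0,\infty)$. As in \cite{BP}, the tangent line inequality gives $\langle\fpl v_j,\varphi\rangle\ge\langle\fpl h,\Phi_j'(h)^{p-1}\varphi\rangle=0$ for $\varphi\ge0$. Hence \eqref{sta1} still holds. If $x\in E_{j+1}$, $y\notin E_j$, and $u(y)\le Cu(x)$, then the bracket is at least
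\[\Delta_{u(y)}(u(x),v_j(x))\gtrsim u(x)^{p-1}-v_j(x)^{p-1}\ge2^{-j-1}M^{p-1}.\]
Moreover, for a suitable $C$,
\[\big|\{y\in B_t(x):u(y)\le Cu(x)\}\big|\gtrsim t^N\qquad\text{for all $x\in\Omega$, $t>0$.}\]
For $t>2\dd(x)$ this follows from the density of $\Omega^c$. For $t\le2\dd(x)$, Lemma \ref{tai} (i), with center $x$, $\kappa=0$, and $r=t/4$, bounds the mean of $u^{p-1}$ on $B_t(x)\setminus B_{t/2}(x)$ by $Cu(x)^{p-1}$, and Chebyshev's inequality applies. Taking $t=C|E_j|^{1/N}$ we obtain \eqref{sta2} again. We conclude as before and let $\sigma\to0$.
\end{proof}

\noindent
Applying (i) to the pair $0$, $u_f$ gives
\beq\label{bdd}
\|u_f\|_\infty^{p-1}\lesssim\|f\|_{L^q(\Omega)}.
\eeq

\section{Localized comparison}\label{sec3}

\noindent
The following lemma turns an approximate ordering in $B_4$ into an exact ordering in $B_1$, provided there is a gap between the two equations. Here $\Omega$ is arbitrary.

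\begin{lemma}\label{lcp}
{\rm (Localized comparison)} Let $\Lambda\ge1$, $\lambda>0$, and $0\le f\in L^1(D_3)$. Let $u\in\V_0(B_4)$ and $0\le v\in\V(B_4)$, with $u\le\Lambda$ in $B_4$ and $\fpl u,\fpl v\in L^1(D_3)$. Assume that, for a.e.\ $x\in D_3$ with $u(x)>v(x)$ and all $\xi\in[v(x),u(x)]$,
\beq\label{gap}
\fpl v(x)-\fpl u(x)+2\int_{B_4^c}\frac{\Delta_\xi(v(y),u(y))}{|x-y|^\nu}\,dy\ge\lambda+f(x).
\eeq
Set $z=(u-v)_+\chi_{B_4}$, and let $g$ be one of the functions $u$, $v$. If $p\ge2$, assume also
\beq\label{gb}
g\le\Lambda\ \text{ in $B_4$},\qquad\int_{B_4^c}\frac{g^{p-1}}{|y|^\nu}\,dy\le\Lambda,\qquad\fpl g\le\Lambda+2f\ \text{ in $D_3$}.
\eeq
Then there is $\eps=\eps(N,p,s,\Lambda)\in(0,1)$ such that $u\le v$ in $B_1$ in each of the following cases:
\begin{enumroman}
\item $p\ge2$ and $z\le\eps\lambda$;
\item $p\ge2$, $\|z\|_1\le\eps\lambda$, and for all bounded $\phi\in\W(D_3)$
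\beq\label{coe}
\int\phi^2\,dx\le\Lambda\iint|\delta g|^{p-2}|\delta\phi|^2\,d\mu;
\eeq
\item $p<2$ and $z^{p-1}\le\eps\lambda$;
\item $p<2$, and there is $m\in(0,1]$ such that $u^{p-1}-v^{p-1}\le\eps m^{2-p}\lambda$ in $B_4$ and, for all $x\in\R^N$ and $t,\sigma,\xi>0$,
\beq\label{ndg}
\big|D_4\cap B_t(x)\cap\{|\log(g/\xi)|<\sigma\}\big|\le\frac{\Lambda t^{N-1}\sigma}m,\qquad\big|D_4\cap\{g<\sigma\}\big|\le\Lambda\sigma^{1/\Lambda}.
\eeq
\end{enumroman}
\end{lemma}
\begin{proof}
In this proof, constants depend only on $N,p,s,\Lambda$. Outside $B_4$, redefine the function other than $g$ to be equal to $g$. Now $z=(u-v)_+$ everywhere. By \eqref{spp} and \eqref{gap}, for every Lipschitz $\eta$ supported in $B_2$,
\beq\label{lcp1}
\int(\lambda+f)\eta^2z\,dx+\iint\big[J(\delta u)-J(\delta v)\big]\delta(\eta^2z)\,d\mu\le0.
\eeq
Let $(\rho_j)_{j\in\mathbb Z}$ decrease from $2$ to $1$, with $\rho_{j-1}-\rho_j=2^{-|j|}/3$, and set $G_j=B_{\rho_j}$. Take $0\le\eta_j\le1$ with $\eta_j=1$ in $G_j$, $\eta_j=0$ outside $B_{(\rho_{j-1}+\rho_j)/2}$, and $|\nabla\eta_j|\lesssim2^{|j|}$. Then
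\beq\label{lcp2}
{\rm dist}({\rm supp}\,\eta_{j+1},G_i^c)\ge2^{-|i|}/12\qquad\text{for all $i\le j$.}
\eeq

\smallskip\noindent
$(a)$ \emph{The degenerate case $p\ge2$.} Write $J(\delta u)-J(\delta v)=a\,\delta(u-v)$, where $a(x,y)\asymp(|\delta u|+|\delta v|)^{p-2}$ is symmetric. Set $\phi_j=\eta_jz$ and
\[X_j=\iint a\,|\delta\phi_j|^2\,d\mu+\int(\lambda+f)\eta_j^2z\,dx.\]
We have $\delta(u-v)\,\delta(\eta^2z)\ge\delta z\,\delta(\eta^2z)=|\delta(\eta z)|^2-z(x)z(y)|\delta\eta|^2$. So \eqref{lcp1} gives
\beq\label{lcp3}
X_j\le\iint a\,z(x)z(y)\,|\delta\eta_j|^2\,d\mu.
\eeq
In particular $\sup_j4^{-|j|}X_j<\infty$, because $a|x-y|^2\lesssim|\delta u|^p+|\delta v|^p+|x-y|^p$. In both cases (i) and (ii) we have $\int\phi_j^2\lesssim X_j$ and $\|z\|_1\lesssim\eps\lambda$. Also $\int f\phi_j^2\le\Lambda X_j$.

We next derive a Hardy inequality. On $B_4\times B_4$, the product rule and Young's inequality give
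\[J(\delta g)\,\delta(g\phi_j^2)\ge\tfrac14|\delta g|^p\big(\phi_j(x)^2+\phi_j(y)^2\big)-C|\delta g|^{p-2}|\delta\phi_j|^2.\]
Test the inequality for $g$ in \eqref{gb} with $g\phi_j^2$, using $J(\delta g)\ge-g(y)^{p-1}$ for $y\notin B_4$. Since $|\delta g|^{p-2}\lesssim a$, we obtain
\beq\label{lcp4}
\iint_{B_4\times B_4}|\delta g|^p\phi_j(x)\phi_j(y)\,d\mu\lesssim X_j.
\eeq
Now split the integral in \eqref{lcp3}, with index $j+1$, at $|x-y|=t\le2^{-|j|}/12$. In the part $|x-y|<t$ both points lie in $G_j$, where $z=\phi_j$. There, by Young's inequality,
\[a\,|\delta\eta_{j+1}|^2\lesssim4^{|j|}t^{1-s}(|\delta g|+|\delta z|)^{p-2}|x-y|^{1+s}\lesssim4^{|j|}t^{1-s}\Big(|\delta g|^p+|\delta z|^p+|x-y|^{\frac{p(1+s)}2}\Big)\]
whenever $z(x)z(y)>0$. The three resulting integrals are $\lesssim X_j$: the first by \eqref{lcp4}, the second because $z\le\Lambda$ and $|\delta z|^{p-2}\lesssim a$, the third because $p(1+s)/2>ps$. In the part $|x-y|\ge t$ we use $|\delta\eta|^2\le\eta(x)^2+\eta(y)^2$, and $a\lesssim1$ where $z(x)z(y)>0$.

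Set $b=2\cdot4^{\nu/(1-s)}$ and $t=t_j=t_04^{-|j|/(1-s)}$, with $t_0$ small. Then $t_j^{-\nu}\lesssim(b/2)^{|j|}$, and we have proved
\beq\label{lcp5}
X_{j+1}\le\frac{X_j}{2b}+C\int\eta_{j+1}^2z\,I_j\,dx,\qquad I_j(x)=\int_{|y-x|\ge t_j}\frac{z(y)}{|x-y|^\nu}\,dy.
\eeq
We first use \eqref{lcp5} for $j<0$, with $I_j\lesssim(b/2)^{|j|}\|z\|_1$. Iterating from $j=-n$ and letting $n\to\infty$, which is possible as $2b>4$, we find $X_0\lesssim\|z\|_1^2\lesssim\eps^2\lambda^2$.

We then claim that $X_j\le b^{-j}X_0$ for $j\ge0$. If this holds up to $j$, then $\int_{G_i}z\lesssim\eps^2\lambda b^{-i}$ for $0\le i\le j$. Split $I_j$ over $G_j$, the shells $G_i\setminus G_{i+1}$, and $G_0^c$. By \eqref{lcp2}, on the support of $\eta_{j+1}$,
\[I_j\lesssim(b/2)^j\eps^2\lambda b^{-j}+\sum_{i=0}^{j-1}2^{i\nu}\eps^2\lambda b^{-i}+\eps\lambda\lesssim\eps\lambda.\]
For small $\eps$ the last term in \eqref{lcp5} is thus at most $X_{j+1}/2$, and $X_{j+1}\le X_j/b$. The claim follows, and it implies $z=0$ in $B_1$.

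\smallskip\noindent
$(b)$ \emph{The singular case $p<2$.} In case (iii) set $\zeta=z^{p-1}$, $k=0$, $m=1$. In case (iv) set $\zeta=(u^{p-1}-v^{p-1})_+\asymp zu^{p-2}$ and $k(x,y)=\Gamma(g(y)/g(x))$. In both cases $\zeta\le\bar\zeta:=\eps m^{2-p}\lambda$.

We estimate the negative part of the integrand in the double integral of \eqref{lcp1}. By symmetry let $z(y)\ge z(x)$. The integrand can be negative only if $\eta(x)^2z(x)>\eta(y)^2z(y)$. Then $z(x)>0$, $|\delta\eta|\le\eta(x)$, and
\[|\delta z|\le2z(y)\frac{|\delta\eta|}{\eta(x)},\qquad|\delta(\eta^2z)|\le2z(x)\eta(x)|\delta\eta|.\]
Besides, $|J(\delta u)-J(\delta v)|\lesssim\min\{|\delta z|^{p-1},|\delta z||\delta g|^{p-2}\}$. We use the first bound in case (iii), and in case (iv) if $z(y)\ge u(y)/2$; then $z(y)^{p-1}\lesssim\zeta(y)$. Otherwise $g(y)\asymp u(y)$, so $z(y)|\delta g|^{p-2}\lesssim\zeta(y)(1+k)$, and we use the second bound. In all cases the negative part is at most
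\beq\label{lcp6}
Cz(x)\zeta(y)\big[\eta(x)^{2-p}|\delta\eta|^p+k(x,y)|\delta\eta|^2\big].
\eeq
Let $G\subseteq B_4$, $Y=\int_G\zeta/\bar\zeta$, and $t\le8$. Then
\beq\label{lcp7}
\int_{G\cap B_t(x)}\zeta(y)\big(t^{p-2}+k(x,y)\big)\,dy\lesssim\eps\lambda\,t^{N+p-2}\min\{1,Yt^{-N}\}^{p-1}.
\eeq
Indeed, this is clear for the term $t^{p-2}$. For the other one, split at $|\log(g(y)/g(x))|=\sigma$. By \eqref{ndg} the integral is $\lesssim\bar\zeta\,(\sigma^{p-2}\min\{t^N,Y\}+t^{N-1}\sigma^{p-1}/m)$, and we take $\sigma=mt\min\{1,Yt^{-N}\}$.

Let $\bar z=\bar\zeta^{1/(p-1)}$ in case (iii) and $\bar z=\bar\zeta$ in case (iv), so that $z\lesssim\bar z$. Set $Z_j=\int_{G_j}z/\bar z\lesssim1$ and $Y_j=\int_{G_j}\zeta/\bar\zeta$. Then $Y_j$ is bounded by a constant times a fixed positive power of $Z_j$. In case (iii) this is H\"older's inequality. In case (iv), $u\ge g$ where $z>0$, so \eqref{ndg} gives $Y_j\lesssim\sigma^{1/\Lambda}+\sigma^{p-2}Z_j$ for all $\sigma>0$.

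Take $\eta=\eta_{j+1}$, $j\ge0$. For $y\in G_j$, bound the bracket in \eqref{lcp6} by $C4^j|x-y|^2(|x-y|^{p-2}+k)$ and sum \eqref{lcp7} over dyadic $t$. The resulting sum $\sum_tt^{p(1-s)}\min\{1,Y_jt^{-N}\}^{p-1}$ is bounded by a constant times a positive power of $Y_j$. For $y\notin G_j$, bound the bracket by $\eta(x)^2(1+k)$, and use \eqref{lcp2} and \eqref{lcp7} with $t=8$. We obtain, for some $\gamma>0$,
\[\int\eta_{j+1}^2z\,dx\le C\eps\,4^jZ_j^\gamma\int_{G_j}z\,dx+C\eps\Big(1+\sum_{i=0}^{j-1}2^{i\nu}Z_i^\gamma\Big)\int\eta_{j+1}^2z\,dx.\]
Let $b^\gamma=2^{\nu+2}$. If $Z_i\le b^{-i}Z_0$ for $0\le i\le j$ and $\eps$ is small, the last term is absorbed and $Z_{j+1}\le C\eps Z_j\le Z_j/b$. By induction $Z_j\to0$, so $z=0$ in $B_1$.
\end{proof}

\subsection{Decay of torsion functions}

A first consequence is a converse of Lemma \ref{tai} (i). For $p=2$ this kind of factorization is due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}.

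\begin{lemma}\label{fac}
Let $U\in\V_0(B_{4r})$ and $0\le\fpl U\le\kappa$ in $D_{4r}$. Then $U^{p-1}\lesssim T(r)\,w_r^{p-1}$ in $B_{r/4}$.
\end{lemma}
\begin{proof}
By Lemma \ref{tai} (ii) we may assume $T(r)>0$. Rescale so that $r=4$ and $T(4)=\sigma$, a small constant. Then $U^{p-1}\lesssim\sigma$ in $B_4$. For $u=U$ and $v=g=w_4$, the left-hand side of \eqref{gap} is at least $1-C\sigma\ge1/2$, by \eqref{e2}. Lemma \ref{lcp} (i) or (iii) gives $U\le w_4$ in $B_1$.
\end{proof}

\noindent
For $0<t,R\le1$ set
\[\Theta_R(t)=R^{-p's}\sup_{\bar x\in\partial\Omega}\ \sup_{B_{tR}(\bar x)}w_{\bar x,R},\qquad\Theta(t)=\limsup_{R\to0}\Theta_R(t).\]

\begin{lemma}\label{imp}
Let $0<\beta<p's$.
\begin{enumroman}
\item Assume \eqref{dec}. Let $0\in\partial\Omega$, $R\le1$, $U\in\V_0(B_{4R})$, and $0\le\fpl U\le\kappa$ in $D_{4R}$. Then
\beq\label{sd}
S(r)\lesssim(r/R)^{(p-1)\beta}S(R)\qquad\text{for all $r\le R$.}
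\eeq
\item If $\Theta(t)=o(t^\beta)$ as $t\to0$, then $\beta_\Omega>\beta$.
\end{enumroman}
\end{lemma}
\begin{proof}
Split the tail into dyadic shells. Lemmas \ref{tai} (ii) and \ref{fac} give
\[T(2^{-n}R)\lesssim T(R)\Big[1+\sum_{i=2}^{n-1}2^{ips}\,\Theta_R(2^{-i})^{p-1}\Big].\]
Under \eqref{dec} the bracket is $\lesssim2^{n(ps-(p-1)\beta)}$, which proves (i).

For (ii), let $U$ be the torsion function of $\Omega$ and $\kappa=1$. With $\Theta$ in place of $\Theta_R$, the bracket is $o(2^{n(ps-(p-1)\beta)})$. So there are $n$ and $R_1$, independent of the boundary point, such that $S(2^{-n}R)\le2^{-1-n(p-1)\beta}S(R)$ for $R\le R_1$. By iteration and the doubling of $T$, \eqref{sd} holds for all $r\le R\le1$ with some $\beta'>\beta$. By Lemma \ref{tai}, for $|x|<R$,
\[w_R(x)^{p-1}\lesssim\frac{U(x)^{p-1}}{T(R)}\lesssim\frac{S(|x|)}{T(R)}\lesssim R^{ps}\Big(\frac{|x|}R\Big)^{(p-1)\beta'}.\qedhere\]
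\end{proof}

\begin{proposition}\label{geo}
We always have $\beta_\Omega\le s$. If $\Omega$ satisfies the uniform capacity density condition, then $\beta_\Omega>0$. If $\Omega$ is exterior flat, then $\beta_\Omega=s$.
\end{proposition}
\begin{proof}
Some ball contained in $\Omega$ touches $\partial\Omega$, so the first claim follows from Theorem \ref{kno} (iii). If $h$ is as in Theorem \ref{kno} (iv), then $w_R\lesssim R^{p's}h$ by Lemma \ref{tai} (i), whose proof only uses that $h\in\V_0(B_{2R})$. This gives the second claim. Finally, if $x\cdot e>-\eps R$ in $D_R$ with $\eps<1$, then $D_R$ lies in the annulus with center $-(1+\eps)Re$ and radii $R$, $4R$. Hence $w_R\lesssim R^{p's}(\eps+|x|/R)^s$. Thus $\Theta(t)\lesssim t^s$ for exterior flat sets, and Lemma \ref{imp} (ii) applies to all $\beta<s$.
\end{proof}

\subsection{Reference functions}

Let $0\in\partial\Omega$. A \emph{reference function} is a locally bounded $U\in\V_0(B_{16r_0})$ with $1\lesssim\fpl U\le1$ in $D_{16r_0}$, where $r_0\le1/16$ depends on the data. The torsion function of $\Omega$ is always one. For such $U$ we take $\kappa=1$. By Lemmas \ref{tai} and \ref{fac}, for $r\le r_0$,
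\beq\label{ref}
\begin{gathered}
T(r)\,w_r^{p-1}\lesssim U^{p-1}\ \text{ in $\R^N$},\qquad U^{p-1}\lesssim T(r)\,w_r^{p-1}\ \text{ in $B_{r/4}$},\\
T(r)\,\dd^{ps}\lesssim U^{p-1}\lesssim S(r)\ \text{ in $B_r$.}
\end{gathered}
\eeq
The third bound holds because $B_{\dd(x)}(x)\subseteq D_{2r}$ for $x\in D_r$.

Let $4r\le r_0$, $A>0$, and $H\asymp A^{p-1}T(r)$. After rescaling by $(r,H)$, the function $g=AU$ satisfies \eqref{gb}. If $\Omega$ is Lipschitz, it also satisfies the second condition in \eqref{ndg}, since $|D_{4r}\cap\{\dd<t\}|\lesssim tr^{N-1}$. The first condition requires a special choice of $U$.

\begin{lemma}\label{non}
Let $p<2$ and let $\Omega$ be Lipschitz. There are $m\in(0,1]$, depending on the data, and a reference function $U$ such that, for all $x\in\R^N$ and $R,t,\sigma,\xi>0$,
\beq\label{non1}
\big|B_R\cap B_t(x)\cap\{|\log(U/\xi)|<\sigma\}\big|\le C(N)\frac{Rt^{N-1}\sigma}m.
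\eeq
Consequently,
\beq\label{non2}
\int_{B_R}\Gamma(U/\xi)\,dy\le C(N,p)\,m^{p-2}R^N.
\eeq
\end{lemma}
\begin{proof}
Estimate \eqref{non2} follows from \eqref{non1} by splitting at $|\log(U/\xi)|=m$. Constants below do not depend on $m$.

\smallskip\noindent
\emph{Step 1: construction.} Up to a rotation, and for small $r_0$, $\Omega$ agrees in $B_{16r_0}$ with
\[\Omega^*=\{x_N>\psi(x'),\ x_N+1>L|x'|\},\]
where $\psi$ is $L$-Lipschitz and $\psi(0)=0$. We have $x_N>-1/2$ in $\Omega^*$. Let $y_0=-e_N$ and $\Pi_\sigma x=y_0+\sigma(x-y_0)$. Then $\Pi_\sigma\Omega^*\subseteq\Omega^*$ for $\sigma\ge1$.

Let $U_n\in\W(\Omega^*\cap B_n(y_0))$ be the solution with reaction $\varphi=(2x_N+2)^{-s(p+1)/2}$. By Theorem \ref{kno} (v), $U_n$ increases to some $U\lesssim(x_N+1)_+^{s/2}$. Testing with $\eta^pU_n$ bounds $U_n$ in $W^{s,p}_{\rm loc}(\R^N)$. So $\fpl U=\varphi$ in $\Omega^*$, and $U$ is a reference function. For $n'\ge\sigma n$, the function $U_{n'}\circ\Pi_\sigma$ has reaction $\sigma^{(p-1)s/2}\varphi$ in $\Omega^*\cap B_n(y_0)$. By comparison and passage to the limit,
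\beq\label{non3}
U\circ\Pi_\sigma\ge\sigma^{s/2}U\qquad\text{for all $\sigma\ge1$.}
\eeq
We say that $(M_R)$ holds if, in $\Omega^*\cap B_R$, $\log U$ increases at rate at least $m/R$ along the rays from $y_0$. In this case the set in \eqref{non1} meets each ray in a segment of length at most $2\sigma R/m$, and \eqref{non1} follows in polar coordinates. So it suffices to prove $(M_R)$ for all $R$.

Let $r_1$ be a small radius, fixed in Step 2. By \eqref{non3}, $(M_R)$ holds for $R\ge r_1$ if $m\le sr_1/4$. By induction, it is enough to prove $(M_r)$ for $r\le r_1$, assuming $(M_R)$ for all $R\ge4r$. For small $t>0$ set
\[\sigma=\exp(rt),\qquad v=U\circ\Pi_\sigma\ge U,\qquad u=\exp(2mt)\,U.\]

\smallskip\noindent
\emph{Step 2: gain from the tail.} For a large $K$, and $r\le r_1:=r_0/(4K)$, let
\[E=\{y_0+\rho\omega:\ |\omega|=1,\ |\omega-e_N|<r,\ 1+5r<\rho<1+Kr\}\subset B_{2Kr}\setminus B_{4r}.\]
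On the same rays, points with $1+5r\le\rho\le1+6r$ lie in $B_{8r}$, where $U^{p-1}\lesssim S(r)$. Points with $1+Kr\le\rho\le1+(K+1)r$ satisfy $\dd\gtrsim Kr$. There $U^{p-1}\gtrsim S(2Kr)\gtrsim K^{(p-1)\beta}S(r)$, by \eqref{ref} and \eqref{sd} with $\beta=\beta_\Omega/2$. Fix $K$ so that the values of $U$ on the second group exceed those on the first by $S(r)^{1/(p-1)}$. Integrating along each ray with respect to $d\rho/\rho$, which is invariant under dilations, we get
\[\int_E\frac{v-U}{|y-y_0|^N}\,dy\gtrsim r^{N-1}\log\sigma\;S(r)^{\frac1{p-1}}=t\,r^NS(r)^{\frac1{p-1}}.\]
On $E$ we have $v^{p-1}\lesssim S(r)$. Hence, by \eqref{e0}, for $0\le\xi\le\sup_{B_{3r}}u$,
\[\int_{B_{4r}^c}\frac{\Delta_\xi(v,U)}{|y|^\nu}\,dy\gtrsim t\,T(r).\]

\smallskip\noindent
\emph{Step 3: conclusion.} By \eqref{e3}, and by \eqref{non2} for $R\ge4r$,
\[\int_{B_{4r}^c}\frac{\Delta_\xi(u,U)}{|y|^\nu}\,dy\lesssim m^{p-1}t\,T(r).\]
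Also $\fpl v-\fpl u\ge-Cmt$ in $D_{3r}$. Rescale by $(r,T(r))$. For small $m$, \eqref{gap} holds with $f=0$ and $\lambda=ct$. The function $g=u$ satisfies \eqref{ndg}, by $(M_{4r})$. Finally $u^{p-1}-v^{p-1}\le Cmt$ in $B_4$, and this is at most $\eps m^{2-p}\lambda$ for small $m$. Lemma \ref{lcp} (iv) gives $U\circ\Pi_\sigma\ge\sigma^{2m/r}U$ in $B_r$, for all $\sigma>1$ close to $1$. Since $|x-y_0|\le2$ there, $(M_r)$ follows.
\end{proof}

\section{Pointwise estimates}\label{sec4}

\noindent
Let $0\in\partial\Omega$. If $p<2$ and $\Omega$ is Lipschitz, $U$ is given by Lemma \ref{non}; otherwise it is the torsion function of $\Omega$. Given $\theta\in(0,1/4]$, set
\[r_k=\theta^kr_0,\qquad B^k=B_{r_k},\qquad T_k=T(r_k).\]
For numbers $F_j\ge0$ we write $\Sigma_k=F_0+\dots+F_k$. Given $0=a_{-1}\le a_0\le a_1\le\dots$, we set $A_k=a_k^{1/(p-1)}$ and
\[V=0\ \text{ outside $B^1$},\qquad V=A_jU\ \text{ in $B^{j+1}\setminus B^{j+2}$}\quad(j\ge0).\]
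Outside $B^{k+1}$ we then have
\beq\label{tel}
(A_kU)^{p-1}-V^{p-1}=U^{p-1}\sum_{i=0}^k(a_i-a_{i-1})\chi_{(B^{i+1})^c}.
\eeq

\subsection{Lower bound}

We first show that the contributions of different scales add up.

\begin{lemma}\label{low}
Let $\theta=1/4$ and $f=\sum_{j=0}^nF_j\chi_{B^j}$ in $\Omega$. If $p\ge2$ or $\Omega$ is Lipschitz, then
\beq\label{low1}
u_f^{p-1}\gtrsim\sum_{j=0}^nF_j\,w_{r_j}^{p-1}\qquad\text{in $B^{n+1}$.}
\eeq
If $p<2$ and $\Omega$ is arbitrary, then $u_f\gtrsim\sum_{j=0}^nF_j^{1/(p-1)}w_{r_j}$ in $B^{n+1}$.
\end{lemma}
\begin{proof}
Let $a_k=M^{-1}\sum_{j\le k}F_j/T_j$, with $M$ large. By \eqref{ref}, it suffices to prove by induction that $u_f\ge A_kU$ in $B^{k+1}$ for $k\le n$. This is trivial if $a_k=0$. Otherwise, the previous steps give $u_f\ge V$ outside $B^k$ and $u_f\ge A_{k-1}U$ in $B^k$.

We apply Lemma \ref{lcp} at scale $r_{k+1}$ to $u=g=A_kU$ and $v=u_f$. Let $\xi=A_k\xi'$ with $0\le\xi'\le\sup_{B^k}U$. Then $(\xi')^{p-1}\lesssim S(r_i)$ for all $i\le k$. By \eqref{e3}, \eqref{tel}, and (if $p<2$) \eqref{non2},
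\[\int_{(B^k)^c}\frac{\Delta_\xi(g,V)}{|y|^\nu}\,dy\lesssim\sum_{i=0}^k(a_i-a_{i-1})\int_{(B^{i+1})^c}\frac{U^{p-1}+(\xi')^{p-1}\Gamma(U/\xi')}{|y|^\nu}\,dy\lesssim\frac{\Sigma_k}M.\]
Also $\fpl g\le a_k\le\Sigma_k/M$ and $f\ge\Sigma_k$ in $D_{r_k}$. Rescale by $(r_{k+1},H)$ with $H=a_kT_k$. For large $M$, the left-hand side of \eqref{gap} is at least $\lambda=\Sigma_k/(2H)$. In $B_4$, both $u-v$ and $u^{p-1}-v^{p-1}$ are at most
\[C\,\frac{a_k-a_{k-1}}{a_k}=\frac{CF_k}{MH}\le\frac{2C\lambda}M.\]
So Lemma \ref{lcp} (i) or (iv) completes the induction.

For the last assertion take instead $A_k=\sum_{j\le k}(F_j/MT_j)^{1/(p-1)}$. By \eqref{e4} and the subadditivity of $t^{p-1}$, we have $a_k\le\Sigma_k/M$ and
\[\Delta_\xi(g,V)\lesssim U^{p-1}\sum_{i=0}^k(A_i-A_{i-1})^{p-1}\chi_{(B^{i+1})^c}.\]
This gives the same $\lambda$. After rescaling, $(u-v)_+^{p-1}\le C\lambda/M$ in $B_4$, and we use Lemma \ref{lcp} (iii).
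\end{proof}

\subsection{Upper bound}

Assume the hypotheses of Theorem \ref{mod}. Fix $\beta=\beta_\Omega/2$, and $q_0\in(1,q)$ with $q_0>N/ps$. For $0\le f\in L^q(\Omega)$, $f\ne0$, set
\beq\label{Fj}
F_0=r_0^{-N/q_0}\|f\|_{L^{q_0}(\Omega)},\qquad F_j=r_j^{-N/q_0}\|f\|_{L^{q_0}(B^j)}\quad(j\ge1).
\eeq

\begin{lemma}\label{upp}
There is $\theta$, depending on the data, such that for all $n\ge0$
\[u_f^{p-1}\lesssim\sum_{j=0}^nF_j\,w_{r_j}^{p-1}+r_n^{ps}F_n\qquad\text{in $B^{n+1}$.}\]
\end{lemma}
\begin{proof}
We choose, in this order, small constants $\eps_0$, $\theta$ and large constants $C_1$, $M$. In this proof, implicit constants depend on none of them, while $C_\theta$ may depend on $\eps_0$ and $\theta$. Lemma \ref{sta} and \eqref{bdd} are used with exponent $q_0$. Write $u=u_f$ and
\[a_k=M\sum_{j\le k}\frac{F_j}{T_j},\qquad H_k=a_kT_k\ge M\Sigma_k,\qquad L_k=(r_k^{ps}H_k)^{\frac1{p-1}}.\]
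We have $H_{k+1}=a_kT_{k+1}+MF_{k+1}$ and $F_{k+1}\le\theta^{-N/q_0}F_k$. So \eqref{sd} gives, for small $\theta$,
\[L_{k+1}^{p-1}\le\big(C\theta^{(p-1)\beta}+\theta^{ps-N/q_0}\big)L_k^{p-1}\le L_k^{p-1}.\]
Let $z_k=(u-A_kU)_+$. We prove by induction on $k\ge0$ that
\beq\label{ind}
\begin{cases}
\displaystyle\sup_{B^{k+1}}z_k^{p-1}+\frac{L_k^{p-2}}{r_k^{N}}\int_{B^{k+1}}z_k\,dx\le C_1r_k^{ps}F_k&\text{if $p\ge2$,}\\[8pt]
\displaystyle\sup_{B^{k+1}}\big(u^{p-1}-a_kU^{p-1}\big)\le C_1r_k^{ps}F_k&\text{if $p<2$.}
\end{cases}
\eeq
In both cases \eqref{ind} implies
\beq\label{upp1}
u^{p-1}\lesssim a_kU^{p-1}+C_1r_k^{ps}F_k\lesssim L_k^{p-1}\qquad\text{in $B^{k+1}$.}
\eeq
Together with \eqref{ref}, the first inequality in \eqref{upp1} proves the lemma.

So fix $k\ge0$ and assume \eqref{ind} for all smaller indices. Set $r=r_{k+1}$, $v=A_kU$, and $\ell=\eps_0L_k$.

\smallskip\noindent
\emph{Step 1: separation of levels.} For $i\le k$, by \eqref{sd},
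\[\int_{(B^i)^c\cap\{v<2\ell\}}\frac{U^{p-1}}{|y|^{\nu}}\,dy\lesssim\eps_0^{p-1}S(r_k)\,r_i^{-ps}\lesssim\eps_0^{p-1}T_i.\]
Hence we can fix $\eps_0$ so that
\beq\label{upp2}
1+\int_{(B^i)^c\cap\{v\ge2\ell\}}\frac{U^{p-1}}{|y|^\nu}\,dy\ge\frac{T_i}2\qquad\text{for all $i\le k$.}
\eeq
In $B_{4r}$ we have $v^{p-1}\lesssim\theta^{(p-1)\beta}L_k^{p-1}$, by \eqref{ref} and \eqref{sd}. There we also have $u^{p-1}\lesssim v^{p-1}+C_\theta C_1L_k^{p-1}/M$. This follows from \eqref{upp1} with index $k-1$ if $k\ge1$, and from $u^{p-1}\lesssim F_0$ if $k=0$. So, for $\theta$ small and $M$ large,
\beq\label{upp3}
u,v\le\ell/2\qquad\text{in $B_{4r}$.}
\eeq

\smallskip\noindent
\emph{Step 2: the gap.} Let $x\in D_{3r}$ and $0\le\xi\le u(x)$. We write $\Delta_\xi(v,u)=\Delta_\xi(v,V)-\Delta_\xi(u,V)$. Outside $B_{4r}$ the first term is nonnegative, and \eqref{e1} applies to it where $v\ge2\ell$. Since $\fpl v\gtrsim a_k$, \eqref{tel} and \eqref{upp2} give
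\[\fpl v(x)+2\int_{B_{4r}^c}\frac{\Delta_\xi(v,V)}{|x-y|^\nu}\,dy\gtrsim\sum_{i=0}^k(a_i-a_{i-1})T_i=M\Sigma_k.\]
We turn to the second term. Outside $B^1$ it is $\lesssim\|u\|_\infty^{p-1}\lesssim F_0$. In $B^{j+1}\setminus B^{j+2}$, $0\le j<k$, we have
\[\Delta_\xi(u,V)\lesssim L_j^{p-2}z_j\quad\text{if $p\ge2$},\qquad\Delta_\xi(u,V)\lesssim C_1r_j^{ps}F_j\big(1+\Gamma(V/\xi)\big)\quad\text{if $p<2$.}\]
The first bound follows from \eqref{e0} and \eqref{upp1}, as $x\in B^{j+1}$; the second from \eqref{e4} and \eqref{ind}. By \eqref{ind} or \eqref{non2}, respectively, this shell contributes at most $C_\theta C_1F_j$ to the integral. For large $M$ we conclude that
\beq\label{upp4}
\fpl v(x)+2\int_{B_{4r}^c}\frac{\Delta_\xi(v,u)}{|x-y|^\nu}\,dy\ge cM\Sigma_k.
\eeq
From now on we rescale by $(r,H_k)$, keeping the names of all functions and of $\ell$. We set $\lambda=cM\Sigma_k/H_k$. Then $\ell\le C_\theta$ and
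\beq\label{upp5}
\|f\|_{L^{q_0}(B_3)}\le C_\theta F_k/H_k\le C_\theta/M.
\eeq
Moreover, given $\eps>0$, for large $M$ we have
\beq\label{upp6}
\|(u-v)_+\|_{L^1(B_4)}\le\eps\lambda\quad\text{if $p\ge2$},\qquad\sup_{B_4}\,(u^{p-1}-v^{p-1})\le\eps\lambda\quad\text{if $p<2$.}
\eeq
Indeed, if $k\ge1$, then \eqref{ind} with index $k-1$ and $L_{k-1}\ge L_k$ bound these quantities by $C_\theta C_1F_{k-1}/H_k\le C_\theta C_1\lambda/M$. If $k=0$, then $\lambda=c$ and $u^{p-1}\le C_\theta/M$.

\smallskip\noindent
\emph{Step 3: conclusion for $p\ge2$.} Let $g$ solve
\[\fpl g=\fpl v+2f\ \text{ in $D_3$},\qquad\psi:=g-v\in\W(D_3).\]
By comparison and Lemma \ref{sta} (i),
\beq\label{upp7}
\psi\ge0,\qquad\psi^{p-1}\lesssim\|f\|_{L^{q_0}(B_3)}.
\eeq
So $g\le\ell$ in $B_4$ for large $M$, and $g$ satisfies \eqref{gb} with $\Lambda=C_\theta$. Let $\hat g=\min\{g,\ell\}$. By \eqref{spp}, \eqref{e1}, and \eqref{upp2} with $i=k$, we have $\fpl\hat g\gtrsim1$ in $D_3$. Test this with $\phi^2/(1+\hat g)$, and use
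\[\delta\hat g\;\delta\Big(\frac{\phi^2}{1+\hat g}\Big)\le|\delta\phi|^2,\qquad|\delta\hat g|\le|\delta g|.\]
This proves \eqref{coe} with $\Lambda=C_\theta$. By \eqref{upp4}, the pair $u$, $g$ satisfies \eqref{gap}. Hence \eqref{upp6} and Lemma \ref{lcp} (ii) give $u\le g$ in $B_1$, that is, $z_k\le\psi$ there.

It remains to bound $\psi$ linearly in $f$. For $\sigma>0$, test $\fpl g-\fpl v=2f$ with $(\psi+\sigma)^{q_0-1}-\sigma^{q_0-1}$, and set $\phi=(\psi+\sigma)^{q_0/2}-\sigma^{q_0/2}$. We have $|\delta\phi|^2\lesssim\delta\psi\;\delta\big((\psi+\sigma)^{q_0-1}\big)$. So \eqref{e0} and \eqref{coe} give, as $\sigma\to0$,
\[\int\psi^{q_0}\,dx\le C_\theta\int f\psi^{q_0-1}\,dx,\qquad\text{whence}\qquad\|\psi\|_1\le C_\theta\|f\|_{L^{q_0}(B_3)}.\]
Scaling back this bound and \eqref{upp7}, and using \eqref{upp5}, we get \eqref{ind} with $C_1=C_\theta$.

\smallskip\noindent
\emph{Step 4: conclusion for $p<2$.} Let $\fpl h=0$ in $D_3$ and $h-u\in\W(D_3)$, so that $0\le h\le u$. By \eqref{upp4}, the pair $h$, $v$ satisfies \eqref{gap} with right-hand side $\lambda$. By \eqref{upp6} and Lemma \ref{non}, Lemma \ref{lcp} (iv) applies with $g=v$, and gives $h\le v$ in $B_1$. Lemma \ref{sta} (ii) then yields $u^{p-1}-v^{p-1}\lesssim\|f\|_{L^{q_0}(B_3)}$ in $B_1$. By \eqref{upp5}, this is \eqref{ind} with $C_1=C_\theta$.
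\end{proof}

\section{Global H\"older regularity}\label{sec5}

\noindent
To pass from boundary decay to a modulus of continuity, we use a perturbation scheme in the style of Caffarelli \cite{C}.

\begin{lemma}\label{gau}
Let $\Omega$ be any bounded open set, $\|f\|_{L^q(\Omega)}\le1$, and $0<\alpha\le s$. Let $\phi:(0,\infty)\to(0,\infty)$ be nondecreasing, with
\[\phi(R)\lesssim(R/r)^\alpha\phi(r)\ \text{ for $r\le R$},\qquad r^{\alpha_q}\lesssim\phi(r)\ \text{ for $r\le1$.}\]
\begin{enumroman}
\item If $|u_f|\lesssim\phi(\dd)$ in $\Omega$, then $|u_f(x)-u_f(y)|\lesssim\phi(|x-y|)$ for all $x\ne y$.
\item If $\alpha<\beta_\Omega$, then $|u_f|\lesssim\phi(\dd)$ in $\Omega$.
\end{enumroman}
\end{lemma}
\begin{proof}
In case (i), let $0\in\Omega$, $r_*=\dd(0)$, and $s<\gamma<\min\{1,p's\}$. In case (ii) we may assume $f\ge0$; let $0\in\partial\Omega$, $r_*=1$, and $\alpha<\gamma<\beta_\Omega$. Write $u=u_f$. It suffices to prove, for a large $M$ and all $R>0$,
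\beq\label{gau1}
O(R):=\sup_{B_R}|u-u(0)|\le M\phi(R).
\eeq
Let $\theta<1/16$. By the hypothesis in case (i), and by \eqref{bdd} in case (ii), \eqref{gau1} holds for $R\ge\theta r_*$ if $M\ge C_\theta$. By induction, it is enough to prove it for $R=\theta r$, assuming that $r\le r_*$ and that it holds for all $R\ge r$.

Let $\fpl h=0$ in $D_r$ and $h-u\in\W(D_r)$. By Lemma \ref{sta} (i),
\[\|u-h\|_\infty\lesssim(\eps M+C_\eps)\phi(r).\]
If $\eps\le1$ and $M\ge C_\eps$, it follows that $|h(y)-u(0)|\lesssim M\phi(r)(1+|y|/r)^\alpha$ in $\R^N$. As $\alpha<p's$, this controls the tail. We infer $|h-h(0)|\lesssim\theta^\gamma M\phi(r)$ in $B_{\theta r}$. In case (i) this is Theorem \ref{kno} (ii); in case (ii), where $h(0)=0$, it follows from Lemma \ref{fac} and \eqref{dec}. Therefore
\[O(\theta r)\le C\theta^{-\alpha}\big(\theta^\gamma M+\eps M+C_\eps\big)\phi(\theta r).\]
We conclude by choosing $\theta$ small, then $\eps$ small, then $M$ large.
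\end{proof}

\noindent
We also need two consequences of Young's inequality for sequences:
\beq\label{you}
\Big\|\sum_jF_j\chi_{B^j}\Big\|_{L^q}\lesssim\big\|(r_j^{N/q}F_j)\big\|_{\ell^q}\ \text{ for all $F_j\ge0$},\qquad\big\|(r_j^{N/q}F_j)\big\|_{\ell^q}\lesssim\|f\|_{L^q}\ \text{ for \eqref{Fj}.}
\eeq
For the first, note that the function equals $\Sigma_i$ on $B^i\setminus B^{i+1}$, and $r_i^{N/q}\Sigma_i=\sum_{j\le i}\theta^{(i-j)N/q}r_j^{N/q}F_j$. For the second, H\"older's inequality gives, for $j\ge1$,
\[r_j^{N/q}F_j\lesssim\sum_{i\ge j}\theta^{(i-j)(N/q_0-N/q)}\|f\|_{L^q(B^i\setminus B^{i+1})}.\]

\begin{proof}[Proof of Theorem \ref{mod}]
Fix $x\in\Omega$. Let $d=\dd(x)$, $\tau(R)=w_{x,R}(x)^{p-1}$, and
\[Q=\sup\big\{u_f(x)^{p-1}:\ f\ge0,\ \|f\|_{L^q(\Omega)}\le1\big\}.\]
The function $\tau$ is nondecreasing, and constant for $R\ge1$. Also $\tau(R)\lesssim R^{ps}$, and the two are comparable for $R\le d$. The choice $f=\chi_{B_R(x)}$ shows that
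\beq\label{mod1}
R^{-N/q}\tau(R)\lesssim Q\qquad\text{for all $R>0$.}
\eeq
We must prove $Q\asymp\Psi_q(x)^{p-1}$. If $d\gtrsim1$, both sides are comparable to $1$. So let $d$ be small, and put the origin at a boundary point with $|x|=d$. For either value of $\theta$ used in Section \ref{sec4}, let $n$ be the largest integer with $r_{n+1}>d$. For $0\le j\le n$ set $b_j=r_j^{-N/q}w_{r_j}(x)^{p-1}$. Since $\tau(r_j/2)\le w_{r_j}(x)^{p-1}\le\tau(2r_j)$, we have
\beq\label{mod2}
\|b\|_{\ell^{q'}}\lesssim\Psi_q(x)^{p-1}\lesssim\|b\|_{\ell^{q'}}+d^{-N/q}\tau(d)+\tau(1).
\eeq
By \eqref{low1}, \eqref{you}, and duality, $\|b\|_{\ell^{q'}}\lesssim Q$. With \eqref{mod1} and \eqref{mod2}, this gives $\Psi_q(x)^{p-1}\lesssim Q$. Conversely, $r_n^{ps}\lesssim d^{ps}\lesssim w_{r_n}(x)^{p-1}$. So Lemma \ref{upp} and \eqref{you} give
\[u_f(x)^{p-1}\lesssim\sum_{j=0}^nr_j^{N/q}F_j\,b_j\lesssim\|f\|_{L^q(\Omega)}\Psi_q(x)^{p-1}.\]
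This proves the first assertion.

Now let $\phi(r)=\sup\{\Psi_q(x):\dd(x)\le r\}$. Since solutions vanish on $\partial\Omega$, we have $\omega_q\gtrsim\phi$. The converse follows from Lemma \ref{gau} (i) with $\alpha=s$, once we check the conditions on $\phi$. The bound $\phi(r)\gtrsim r^{\alpha_q}$ follows from $\Psi_q\gtrsim\dd^{\alpha_q}$.

For the other condition, let $r<d=\dd(x)$. Take $y$ with $\dd(y)=r$ on a segment from $x$ to a nearest boundary point. For $R\ge d$ apply Lemma \ref{tai}, with center $x$ and $\kappa=1$, to $W=w_{x,8R}$. Using also Theorem \ref{kno} (iii) in $B_d(x)$, we get
\[W(y)^{p-1}\gtrsim T(2d)\,d^{ps}(r/d)^{(p-1)s}\gtrsim(r/d)^{(p-1)s}W(x)^{p-1}.\]
Hence $w_{y,9R}(y)\gtrsim(r/d)^sw_{x,R}(x)$ for all $R\ge d$. In the integral defining $\Psi_q(x)$, the range $R<d$ is dominated by the range $d<R<2d$. So $\Psi_q(x)\lesssim(d/r)^s\Psi_q(y)$, which gives $\phi(R)\lesssim(R/r)^s\phi(r)$ for $r\le R$.
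\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
Part (i) follows from Lemma \ref{gau} with $\phi(r)=r^\alpha$, from \eqref{bdd}, and from homogeneity.

Under the hypothesis of (ii), we first claim that
\beq\label{hol1}
u_f^{p-1}\lesssim\|f\|_{L^q(\Omega)}\,\dd^{ps-N/q}\qquad\text{for all $f\ge0$.}
\eeq
Otherwise there are $f_n\ge0$ and $x_n\in\Omega$ with $\|f_n\|_{L^q(\Omega)}\le2^{-n}$ and $u_{f_n}(x_n)\ge n\,\dd(x_n)^{\alpha_q}$. By comparison, $f=\sum f_n$ then violates the hypothesis. Taking $f=\chi_{B_R(\bar x)}$ in \eqref{hol1} gives \eqref{dec} with $\beta=\alpha_q$. So $\alpha_q\le\beta_\Omega$.

To prove the strict inequality, let $0\in\partial\Omega$, $R\le r_0$, and $x\in D_{tR}$ with $t$ small. With $\theta=1/4$, let $I$ be the set of $j$ such that $4|x|<r_j\le R$. It has $n\gtrsim\log(1/t)$ elements. Set $f=\sum_{j\in I}r_j^{-N/q}\chi_{B^j}$, so that $\|f\|_{L^q(\Omega)}\lesssim n^{1/q}$ by \eqref{you}. By \eqref{ref}, and \eqref{sd} with $\beta=\alpha_q$, for $j\in I$ we have
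\[\frac{w_{r_j}(x)^{p-1}}{r_j^{N/q}}\gtrsim\frac{U(x)^{p-1}}{r_j^{N/q}T(r_j)}\gtrsim\frac{U(x)^{p-1}}{R^{N/q}T(R)}\gtrsim\frac{w_R(x)^{p-1}}{R^{N/q}}.\]
Let $\gamma=1$ if $p\ge2$ or $\Omega$ is Lipschitz, and $\gamma=p-1$ otherwise. Lemma \ref{low} and \eqref{hol1} give
\[n^\gamma R^{-N/q}w_R(x)^{p-1}\lesssim u_f(x)^{p-1}\lesssim n^{1/q}(tR)^{ps-N/q}.\]
Our assumptions on $q$ ensure that $\gamma>1/q$. Thus $\Theta(t)=o(t^{\alpha_q})$, and $\beta_\Omega>\alpha_q$ by Lemma \ref{imp} (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), the upper bound follows from Theorem \ref{hol} (i) and Proposition \ref{geo}. For the lower bound, take $f=\chi_{B_r(x)}$ with $\dd(x)=r$.

Next, let $\Omega$ be a ball or an annulus, and $\dd(x)\le R\le1$. The set $D_R(x)$ contains a ball, and is contained in an annulus, whose radii are comparable to $R$ and whose boundaries are at distance comparable to $\dd(x)$ from $x$. By Theorem \ref{kno} (iii), $w_{x,R}(x)^{p-1}\asymp\dd(x)^{(p-1)s}R^s$. For $q\ge N/s$ and small $\dd(x)$ we infer
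\[\Psi_q(x)\asymp\dd(x)^s\Big[\int_{\dd(x)}^1R^{(s-N/q)q'}\frac{dR}R\Big]^{\frac1{q'(p-1)}}\asymp\phi(\dd(x)),\]
where $\phi$ is the modulus stated in (ii), extended as a constant beyond a small radius. Here we used that $1/q'=(N-s)/N$ for $q=N/s$.

Any bounded open set contains a ball touching its boundary. By Theorem \ref{mod} in that ball and comparison, $\omega_q\gtrsim\phi$. For the same reason \eqref{hol1} fails for $q=N/s$, and the argument following \eqref{hol1} proves (iii). Finally, under a uniform exterior ball condition, for each $\bar x\in\partial\Omega$ the set $\Omega$ lies in an annulus of fixed radii whose inner sphere contains $\bar x$. By Theorem \ref{mod} in this annulus and comparison, $|u_f|\lesssim\phi(\dd)$ whenever $\|f\|_{L^q(\Omega)}\le1$. Lemma \ref{gau} (i) gives $\omega_q\lesssim\phi$, which completes (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBZ} F.\ Bianchi, L.\ Brasco, A.C.\ Zagati, On the sharp Hardy inequality in Sobolev--Slobodecki\u{\i} spaces, \emph{Math.\ Ann.} \textbf{390} (2024).

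\bibitem{BQ} R.\ Biswas, A.\ Quaas, Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity, arXiv:2611.07157.

\bibitem{BKK} K.\ Bogdan, T.\ Kulczycki, M.\ Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions, \emph{Probab.\ Theory Related Fields} \textbf{140} (2008).

\bibitem{BLS} L.\ Brasco, E.\ Lindgren, A.\ Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case, \emph{Adv.\ Math.} \textbf{338} (2018).

\bibitem{BP} L.\ Brasco, E.\ Parini, The second eigenvalue of the fractional $p$-Laplacian, \emph{Adv.\ Calc.\ Var.} \textbf{9} (2016).

\bibitem{C} L.A.\ Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann.\ of Math.} \textbf{130} (1989).

\bibitem{DQ} L.M.\ Del Pezzo, A.\ Quaas, A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian, \emph{J.\ Differential Equations} \textbf{263} (2017).

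\bibitem{DCKP} A.\ Di Castro, T.\ Kuusi, G.\ Palatucci, Local behavior of fractional $p$-minimizers, \emph{Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} \textbf{33} (2016).

\bibitem{DN} L.\ Diening, S.\ Nowak, Calder\'on--Zygmund estimates for the fractional $p$-Laplacian, \emph{Ann.\ PDE} \textbf{11} (2025).

\bibitem{GL} P.\ Garain, E.\ Lindgren, Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case, \emph{Math.\ Ann.} \textbf{390} (2024).

\bibitem{H} T.\ Hara, Weighted and nonlocal Poisson equations on domains with capacity density conditions, arXiv:2610.32070.

\bibitem{IM0} A.\ Iannizzotto, S.\ Mosconi, Fine boundary regularity for the singular fractional $p$-Laplacian, \emph{J.\ Differential Equations} \textbf{412} (2024).

\bibitem{IM} A.\ Iannizzotto, S.\ Mosconi, On boundary regularity for the fractional $p$-Laplacian with unbounded reactions, arXiv:2607.28436.

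\bibitem{IMS} A.\ Iannizzotto, S.\ Mosconi, M.\ Squassina, Global H\"older regularity for the fractional $p$-Laplacian, \emph{Rev.\ Mat.\ Iberoam.} \textbf{32} (2016).

\bibitem{IMS1} A.\ Iannizzotto, S.\ Mosconi, M.\ Squassina, Fine boundary regularity for the degenerate fractional $p$-Laplacian, \emph{J.\ Funct.\ Anal.} \textbf{279} (2020).

\bibitem{KM} T.\ Kilpel\"ainen, J.\ Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} \textbf{172} (1994).

\bibitem{KLL} M.\ Kim, K.-A.\ Lee, S.-C.\ Lee, The Wiener criterion for nonlocal Dirichlet problems, \emph{Comm.\ Math.\ Phys.} \textbf{400} (2023).

\bibitem{KLW} M.\ Kim, S.-C.\ Lee, M.\ Weidner, Capacitary estimates for solutions to nonlocal Dirichlet problems, arXiv:2608.09503.

\bibitem{KKP} J.\ Korvenp\"a\"a, T.\ Kuusi, G.\ Palatucci, The obstacle problem for nonlinear integro-differential operators, \emph{Calc.\ Var.\ Partial Differential Equations} \textbf{55} (2016).

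\bibitem{Ny} K.\ Nystr\"om, Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains, arXiv:2610.21689.

\bibitem{ROS} X.\ Ros-Oton, J.\ Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J.\ Math.\ Pures Appl.} \textbf{101} (2014).

\end{thebibliography}

\end{document}
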